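# Proof of the coarsening exponent for detachment rates decreasing with cluster mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the conserved one-dimensional model of diffusion, attachment and detachment with rates $m^{-k}$, for which scaling arguments predict a typical cluster mass $(t/\ln t)^z$, $z=1/(k+2)$. For every $k>1$, on the infinite lattice with a random initial configuration, we prove that this mass is $t^{z+o(1)}$, with bounds that differ from $t^z$ by powers of $\ln t$. We also correct two accompanying predictions. The density of clusters of fixed mass $m$ cannot decay with an exponent larger than $(k+3)/(k+2)$, so the proposed exponent $mk/(k+2)$ fails for $m>1+3/k$. A logarithmic slowdown would force neighboring clusters to have asymptotically equal masses, so it cannot coexist with independent masses. The exact power of the logarithm, and the exponent for $k\le1$, remain open.

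## I. Introduction

The domains of a phase-separating system usually grow as a power of time [1]. The exponent is normally found by scaling arguments and simulation. The standard rigorous method [2] only bounds the growth from above, in a time-averaged sense. A lower bound must show that the system does not linger near its many unstable stationary states.

One-dimensional models of diffusion, attachment and detachment are a natural place to seek such a bound, because they map onto zero-range processes [3]. Aarão Reis and Stinchcombe [4] studied the case in which a cluster of mass $m$ releases particles at rate $m^{-k}$. Using random walk arguments, an independent interval approximation and simulation, they predicted

$$M\sim (t/\ln t)^{z},\qquad P_t(m)\sim (t/\ln t)^{-mkz},\qquad z=\frac1{k+2},\tag{1}$$

for the typical mass and for the density of clusters of small fixed mass $m$.

Here we prove that $z$ is the coarsening exponent for all $k>1$, with no scaling hypothesis and no closure of the master equation. We also show that the second law in (1) is false beyond the first few masses, and we identify a rigid structure that the logarithm would require.

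The results are stated in Sec. II and compared with earlier work in Sec. III. Section IV derives estimates from the master equation, and Sec. V bounds the lifetime of arrays of similar clusters. The exponent is obtained in Sec. VI and the consequences for the size distribution in Sec. VII. Section VIII concludes.

## II. Scaling picture and results

### A. Basic definitions

We use the column picture of Ref. [4]. Site $x\in\mathbb Z$ holds $\eta_x$ particles and sends one to each neighbor at rate $g(\eta_x)$, where $g(m)=m^{-k}$ and $g(0)=0$. Initially the $\eta_x$ are independent and geometric with mean $\rho>0$, which corresponds to random filling of the original lattice.

Let $P_t(m)=\Pr(\eta_0(t)=m)$. The mass $M_t$ of the cluster holding a typical particle has law

$$\Pr(M_t=m)=mP_t(m)/\rho .\tag{2}$$

### B. Coarsening with decreasing detachment rates

Heuristically, a cluster of mass $M$ sends particles across a gap of order $M$ at rate $M^{-k-1}$. Unequal neighbors therefore merge in a time of order $M^{k+2}$. Equal neighbors must first amplify a fluctuation, which costs a further factor $\ln M$. The first law in (1) assigns this delay to every stage of coarsening.

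**Theorem 1.** Let $k>1$. There is $C=C(k)$ such that, as $t\to\infty$,

$$\Pr\left(M_t>t^z\ln^Ct\right)\to0,\tag{3}$$

$$\frac1t\int_0^t\Pr\left(M_s<t^z\ln^{-C}t\right)ds\to0,\tag{4}$$

$$E\left|\frac{\ln M_t}{\ln t}-\frac1{k+2}\right|\to0.\tag{5}$$

### C. Small clusters and the logarithm

**Theorem 2.** Let $k>1$. For every fixed $m\ge1$ and all large $t$,

$$\int_t^\infty P_s(m)\,ds\ge t^{-z}\ln^{-C}t.\tag{6}$$

Hence $P_t(m)=t^{-mkz+o(1)}$ is false for every $m>1+3/k$. For $0<k\le1$ it is false for at least one $m$.

Thus the second law in (1) fails for trimers when $k>3/2$ and for dimers when $k>3$.

Let $M(t)=\exp(E\ln M_t)$, and let $b$ be the even integer nearest to $\ln^8t$. Fix $K>0$ and $0<\theta\le1$, and write $M=M(t)$. Consider the sites with mass in $[M/4,8M]$ for which the next site with more than $b$ particles lies within distance $KM$ and differs in mass by more than $\theta M$. Let $u_t$ be their density, averaged over $[t,2t]$.

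**Theorem 3.** For $k>1$ and large $t$,

$$M u_t\le C_{K,\theta}\,\frac{M^{k+2}}{t}\left(1+\left|\ln\frac{M(2t)}{M(t)}\right|\right).\tag{7}$$

If $M(t)\asymp(t/\ln t)^z$, then $Mu_t=O(1/\ln t)$. Independent sites, with a scaling function positive near $m=M$, would instead keep $Mu_t$ bounded away from zero for small $\theta$. The logarithmic law and the independent interval picture are therefore incompatible.

## III. Relation to other models

Scaling arguments for zero-range coarsening go back to Refs. [5,6], which treat rates with a positive limit. Rigorous limit theorems for such rates are available on a fixed finite set of sites [7,8]. We know of no published proof of a growth law for the rates $m^{-k}$ on the infinite lattice.

Deterministic mass transfer between neighboring clusters was studied by Hellén and Krug [9]. Helmers, Niethammer and Velázquez [10] proved an upper coarsening estimate for the model $\dot m_j=\Delta(m^{-k})_j$. They also observed that a perturbation of its constant state spreads with alternating signs, and Sec. V B turns that observation into a stochastic coupling.

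Our use of entropy production follows Guo, Papanicolaou and Varadhan [11]. Section V A uses the forward–backward martingale idea of Lyons and Zheng [12]; related bounds appear in Ref. [13].

## IV. Master equation

### A. General formulation

From now on $k>1$, $t$ is large, all times are at most $2t$, and $\Lambda=\ln t$. We write $A\preceq B$ for $A\le\Lambda^CB$. Constants in exponents depend only on $k$. A quantity smaller than every negative power of $t$ is called *negligible* and written $t^{-\infty}$. Statements about $\eta_x$ are local unless a sum over sites is shown.

We work on a ring whose length $L$ is the power of two in $[t^2,2t^2)$. Since the rates are bounded, this changes the law of a window of length $t$ negligibly. Arrivals at a site are dominated by a Poisson process of rate 2, so $E(\ln M_s)^2\le C\Lambda^2$.

Let $p_s$ be the law of the configuration. The dynamics is reversible for the weight $\pi(\eta)=\prod_x(\eta_x!)^k$. Put $f_s=p_s/\pi$, let $e_x$ denote one particle at $x$, and define

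$$q_x(\zeta)=g(\zeta_x+1)\,p_s(\zeta+e_x)=\pi(\zeta)f_s(\zeta+e_x),$$

$$D_x(\zeta)=\left(\sqrt{q_x(\zeta)}-\sqrt{q_{x+1}(\zeta)}\right)^2,\qquad \mathcal D(s)=\sum_\zeta D_0(\zeta).\tag{8}$$

The master equation gives

$$\frac d{ds}\sum_\eta p_s\ln f_s=-\sum_{x,\zeta}(q_x-q_{x+1})\ln\frac{q_x}{q_{x+1}}\le-4L\mathcal D(s).$$

The Shannon entropy per site is bounded, and $E\ln\eta_0!=\rho E\ln M_s+O(1)$. Hence, for $s<s'$,

$$4\int_s^{s'}\mathcal D\le k\rho\,(E\ln M_{s'}-E\ln M_s)+C,\tag{9}$$

$$\int_0^{2t}\mathcal D\le C\Lambda.\tag{10}$$

Write $D_I$ for the sum of $D_x$ over the bonds of an interval $I$. By the Cauchy–Schwarz inequality,

$$\left(\sqrt{q_x}-\sqrt{q_y}\right)^2\le|x-y|\,D_{[x,y]}.\tag{11}$$

Now take a path $\eta^0,\dots,\eta^n$ whose step $j$ moves a particle from $x_j$ to $y_j$, and set $\zeta^j=\eta^j-e_{x_j}$. Telescoping $\sqrt{f_s}$ along the path gives

$$\sqrt{p_s(\eta^0)}\le\sqrt{\frac{\pi(\eta^0)}{\pi(\eta^n)}p_s(\eta^n)}+\sum_{j<n}\sqrt{\frac{\pi(\eta^0)}{\pi(\zeta^j)}\,|x_j-y_j|\,D_{[x_j,y_j]}(\zeta^j)}.\tag{12}$$

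A move from mass $m$ to mass $m'$ multiplies $\pi$ by $[(m'+1)/m]^k$, and has $\pi(\eta^j)/\pi(\zeta^j)=m^k$.

We fix $\delta=\Lambda^{-\alpha}$ with $1<\alpha<\min(k,2)$. We also fix powers of two $\lambda_0\asymp t^z\Lambda^{-10}$ and $\lambda_1\asymp t^\epsilon$, where $\epsilon>0$ is chosen in Sec. IV C.

### B. Direct results for neighboring clusters

Let $\lambda_1\le\lambda\le t$, $r\le\lambda\Lambda^8$ and $\Lambda^{-5}\le\theta\le1$. Take a site with $\eta_x\in[\lambda/4,8\lambda]$, and let $y$ be the first site of $(x,x+r]$ with $\eta_y>b$, if there is one. Call $x$ *irregular at range $r$* if one of the following holds, or its mirror image on the left:

(a) the sites of $(x,x+r]$ before $y$ (all of them if there is no $y$) hold more than $b$ particles;

(b) $y$ exists and $|\eta_y-\eta_x|>\theta\lambda$.

**Lemma 1.** At time $s$,

$$\Pr(0\text{ is irregular at range }r)\le C\theta^{-2}\lambda^kr\,\mathcal D(s)+t^{-\infty}.\tag{13}$$

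*Proof.* In case (a), move to $x$, one at a time, the $b$ nearest particles on its right. Each move multiplies $\pi$ by at least $(\lambda/4b)^k$ and can be undone in at most $r$ ways. For given $x$ and $\eta^j$, the sum of $\pi(\eta^0)/\pi(\eta^j)$ over starting points is thus at most $w^j$, where $w=r(4b/\lambda)^k$. Since $k>1$, $w$ is at most a negative power of $t$.

Square (12) and sum over $x$ and $\eta^0$. The first term gives $2Lw^b$, which is negligible. In the other terms, $\zeta^j$ and a bond determine $x$ as the nearest site on the left with more than $b$ particles, and $x_j$ has at most $r$ values. These terms give at most $Cb^{k+1}r^2L\mathcal D\le\lambda^krL\mathcal D$.

If (b) holds and (a) does not, move $b/2$ particles from the lighter of $x,y$ to the heavier. Each move multiplies $\pi$ by at least $\beta^2=1+\theta/8$. By (12) and the Cauchy–Schwarz inequality,

$$p_s(\eta^0)\le2\beta^{-b}p_s(\eta^{b/2})+C\theta^{-1}\lambda^kr\sum_j\beta^{-j}D_{[x,y]}(\zeta^j).$$

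The first term has a negligible sum, because $\theta b\ge c\Lambda^3$. In $\zeta^j$, both $x$ and $y$ hold at least $b/2$ particles, and at most two sites between them do. So $j$, $\zeta^j$ and a bond leave boundedly many choices for $(x,y,\eta^0)$. Summing, with $\sum_j\beta^{-j}\le C/\theta$, proves (13). ∎

Except in the proof of Theorem 3, we take $\theta=\Lambda^{-5}$.

### C. Direct results for small clusters

Call a site *small* if $1\le\eta_x<\lambda_1$. A small site $x$ is *crowded* if, for every $d\le\lambda_1^2$, the small sites of $[x,x+d)$ hold at least $\delta d$ particles.

**Lemma 2.** With $C$ independent of $\epsilon$,

$$\Pr(0\text{ is small and crowded at time }s)\le\lambda_1^C\,\mathcal D(s)+t^{-\infty}.\tag{14}$$

*Proof.* Let $x=y_1<\dots<y_J$ be the small sites of $[x,x+\lambda_1^2)$, with masses $m_i$ and partial sums $S_j$. Crowding gives $J\ge\delta\lambda_1$ and places $y_1,\dots,y_j$ in $[x,x+S_j/\delta)$.

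Merge these clusters from left to right, always moving the lighter of the current pile and the next cluster onto the heavier. Then $\pi$ never decreases. Once $j$ clusters are merged, it has grown by the factor $(S_j!/\prod_{i\le j}m_i!)^k$.

Since $\sum_{m=1}^{n-1}\binom nm^{-k}\le Cn^{-k}$, induction on $j$ gives the classical bound

$$\sum_{m_1+\dots+m_j=S,\ m_i\ge1}\ \prod_i(m_i!)^k\le C^{j-1}[(S-j+1)!]^k.$$

Put $i=j-1<S$ and use $S!/(S-i)!\ge(S/e)^i$. Sum the inverse growth factor over the positions and masses of $j$ clusters of total mass $S$. The sum is 1 if $i=0$, and otherwise at most

$$\frac{(S/\delta)^i}{i!}\left(\frac C{S^k}\right)^i\le\left(\frac{C'}{\delta\, i^k}\right)^i.\tag{15}$$

This is at most $\exp(C\delta^{-1/k})=t^{o(1)}$, because $\alpha<k$. It is negligible when $j\ge\delta\lambda_1$.

Now square (12) and sum over starting points. A starting point is recovered from a configuration on its path, the original positions and masses of the merged clusters, and boundedly many integers of size at most $\lambda_1^3$ describing the current step. The number of steps, the distances and the masses are also at most $\lambda_1^3$. By (15), the endpoints contribute a negligible amount and the steps contribute at most $\lambda_1^C\mathcal D$. ∎

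We fix $\epsilon$ so small that $\lambda_1^2\le\lambda_0$ and, by (10) and (14),

$$\int_0^tE[\eta_0;\,0\text{ small and crowded}]\,ds\le t^z.\tag{16}$$

## V. Arrays of large clusters

In this section $\lambda_1\le\lambda\le\lambda_0$. We show that changing the mass of a large cluster costs entropy production, and that an array of similar clusters is forced to make such a change.

### A. The cost of changing a mass

Run backward in time, the process is a Markov chain in which a jump $\eta\to\eta'$ out of site $w$ has rate $g(\eta_w)h^2$, where $h^2=f_s(\eta')/f_s(\eta)$. Let $d_x(s)$ be the sum of $g(\eta_w)(1-h)^2$ over the two jumps across the bond $(x,x+1)$. Then $Ed_x=2\mathcal D$.

Let $F$ be a linear function of $\eta$ whose change $\xi$ in any jump satisfies $|\xi|\le1$. Use the exponential martingale of $F$ for the forward chain and that of $-F$ for the backward chain. For fixed $s<s'$, outside an event of probability $2e^{-\Lambda^2}$,

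$$2[F(s')-F(s)]\le2\Lambda^2+\int_s^{s'}\sum_{\rm jumps}g\,\left[(e^\xi-1)+h^2(e^{-\xi}-1)\right].$$

The last bracket vanishes when $\xi=0$, and is always at most $4\xi^2+4(1-h)^2$.

We apply this to $F=\pm T_r/\Lambda^5$, where

$$T_r=\sum_y(1-|y-x|/r)_+\,\eta_y .$$

The terms in $\xi^2$ involve $A=r^{-2}\int_s^{s'}\sum_{|y-x|\le r}g(\eta_y)$. To bound $A$, consider $G=\sum_y(1-|y-x|/r)_+^2\eta_y\le T_r$. Its integrated drift is at least $A-(5/r)\int g(\eta_x)$, and its integrated rate of squared jumps is at most $8A$. The forward exponential martingale of $-G/16$ then gives, outside a negligible event,

$$A\le2T_r(s')+32\Lambda^2+\frac{10}r\int_s^{s'} g(\eta_x).$$

Combining these bounds,

$$|T_r(s')-T_r(s)|\le\frac C{\Lambda^5}\left[T_r(s')+\frac1r\int_s^{s'}g(\eta_x)\right]+C\Lambda^5\left[\Lambda^2+\int_s^{s'}\sum_{|y-x|\le r}d_y\right].\tag{17}$$

Outside one negligible event, (17) holds for all $x$, all $r\le t$ and all $s<s'$. To see this, take a union bound over integer times, and note that no site emits more than $\Lambda^2$ particles in a unit time interval except with negligible probability.

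Define

$$j_x=\sum_{r}\frac{\lambda^{-k}}r\,\mathbf 1\{x\text{ is irregular at range }r\},$$

where $r$ runs over powers of two up to $\lambda\Lambda^8$. By (10) and (13),

$$\int_0^{2t}E(j_0+d_0)\,ds\preceq1.\tag{18}$$

**Lemma 3.** Let $R\le\lambda\Lambda^8$ be a power of two and let $\tau\le\Lambda^2R\lambda^{k+1}$. Suppose that $\eta_x(s_0)\in[\lambda/2,4\lambda]$, with at most $2b$ other particles at distance less than $R$. If (17) holds and $\eta_x$ changes by more than $\lambda/10$ during $[s_0,s_0+\tau]$, then

$$\int_{s_0}^{s_0+\tau}\Big(j_x+\sum_{|y-x|\le R}d_y\Big)\ge\lambda\Lambda^{-8}.\tag{19}$$

*Proof.* Suppose that (19) fails. For powers of two $r<R$, put $Z_r=T_{2r}-T_r\ge0$, so that $\eta_x=T_R-\sum_rZ_r$. Initially $Z_r\le2b$.

Set $\omega=\lambda\Lambda^{-2}$. Let $s_1$ be the first time at which $T_R$ has changed by $\omega$ or some $Z_r$ reaches $\omega$. Up to $s_1$, the mass $\eta_x$ changes by $O(\Lambda\omega)=o(\lambda)$. Hence $s_1\le s_0+\tau$, and on $[s_0,s_1]$ we have $T_r\le5\lambda$ and $g(\eta_x)\le C\lambda^{-k}$.

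By (17), $T_R$ and $T_{R/2}$ change by $O(\lambda\Lambda^{-3})=o(\omega)$. So $Z_r(s_1)\ge\omega$ for some $r\le R/4$. Consider the last interval before $s_1$ on which $Z_r>\omega/2$. During it, the other sites within distance $2r$ hold more than $\omega/2$ particles. They hold at most $2(T_{4r}-\eta_x)=o(\lambda)$.

Thus $x$ is irregular at range $2r$ throughout this interval, and there $r^{-1}\int g(\eta_x)\le C\int j_x\le C\lambda$. Applying (17) to $T_r$ and $T_{2r}$ shows that $Z_r$ changes by $o(\omega)$ on the interval, a contradiction. ∎

### B. Instability of an array

Let $N=\lceil\Lambda^2\rceil$. An *array* is a set of sites $x_{-N}<\dots<x_N$ with the following properties:

- all its masses lie in $[\lambda/2,4\lambda]$;
- each gap between consecutive sites holds at most $b$ particles;
- the gaps $\ell_i=x_{i+1}-x_i$ satisfy $\ell_0/2\le\ell_i\le\lambda\Lambda^8$.

**Lemma 4.** There is a constant $B$ with the following property. Start from any configuration containing an array, and let $\tau=B\Lambda\ell_0\lambda^{k+1}$. With probability at least $1/3$, some $\eta_{x_i}$ with $|i|<N$ changes by more than $\lambda/10$ within time $\tau$.

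*Proof.* Let $\sigma$ be the time of the first such change. We use only the sites $x_i$ with $|i|<N$ and the gaps between them.

*Effective masses.* Give each particle in a gap its own random walk path, run until it hits an end of the gap. Let the particle that jumps from a site be chosen uniformly. A newly emitted particle crosses gap $i$ with probability $1/\ell_i$.

We can therefore generate crossings from independent Poisson processes of intensity $1/\ell_i$ on $[0,\infty)\times[0,1]$, one for each gap and direction. A point emits a crossing particle if its mark is at most $g$ of the source mass. Returning particles are generated independently in the same way.

Let $v_i$ count the particles in the gaps whose paths end at $x_i$, and put $\tilde m_i=\eta_{x_i}+v_i$. Except at the two end sites, $\tilde m_i$ changes only when a crossing particle is emitted.

Let $\sigma'$ be the first time a gap holds more than $2b$ particles. Before $\sigma\wedge\sigma'$, particles enter a gap at rate at most $C\lambda^{-k}$, and each jumps at rate at least $(2b)^{-k-1}$. Paths have mean length at most $\ell_i$ for emitted particles and at most $\ell_i^2$ for initial ones.

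The emitted particles in a gap are thus dominated by an initially empty infinite-server queue. Its occupancy is Poisson with mean at most $\nu\preceq\lambda^{1-k}$. It follows that $\Pr(\sigma'\le\sigma\wedge\tau)\le CN\tau\nu^b$, which is negligible, and that

$$E\int_0^{\sigma\wedge\sigma'\wedge\tau}v_i\,ds\preceq\nu\tau+\lambda^2.$$

Call a crossing point *exceptional* if its mark lies between $g(\tilde m_i)$ and $g(\eta_{x_i})$, where $x_i$ is its source. The expected number of exceptional points before $\sigma\wedge\sigma'\wedge\tau$ is

$$\preceq\ell_0^{-1}\lambda^{-k-1}(\nu\tau+\lambda^2)\preceq\lambda^{1-k}=o(1).$$

*A closed chain.* Let $\hat g$ equal $g$ on $[\lambda/4,8\lambda]$ and be extended by constants outside. Define an integer-valued chain $(\mu_i)_{|i|<N}$ with $\mu(0)=\tilde m(0)$, driven by the same crossing points. A point moves one unit across its gap when its mark is at most $\hat g$ of the source value.

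Stop at $\sigma\wedge\sigma'$, or just before the first exceptional point. Let $U_i(s)$ be the expected number of points up to time $s$ that act differently on $\mu_i$ and $\tilde m_i$. At the two end sites set $U_i=Ct$, which bounds the mean discrepancy there. The Lipschitz bound on $\hat g$ gives, for the other sites,

$$U_i(s)\le C\ell_0^{-1}\lambda^{-k-1}\int_0^s\max_{|j-i|\le1}U_j .$$

Iterating, $U_0(\tau)+U_1(\tau)\le Ct(CB\Lambda)^{N-2}/(N-2)!$, which is negligible.

Let $\mathcal E$ be the event that $\mu_0$ and $\mu_1$ stay within $\lambda/5$ of their initial values until $\tau$. Since $0\le v_i\le4b$ before $\sigma'$, we have shown that $\Pr(\sigma>\tau)\le\Pr(\mathcal E)+o(1)$.

*One extra crossing.* Add a point for the crossing $0\to1$, uniform in $[0,\tau/2]\times[0,g(8\lambda)]$. This rectangle contains on average at least $\lambda$ points, so the law of the Poisson process changes by $o(1)$ in total variation. Call the resulting chain $\mu'$ and its event $\mathcal E'$.

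Just after the added point, $\mu'_i\ge\mu_i$ for odd $i$ and $\mu_i'\le\mu_i$ for even $i$. Because $\hat g$ is nonincreasing, any later point that acts on only one chain preserves these inequalities and increases the difference at both ends of its gap.

Hence $X=\mu_1'-\mu_1\ge1$ never decreases. While both values lie in $[\lambda/4,8\lambda]$, it increases at rate at least $cX\lambda^{-k-1}/\ell_0$. The drift of $1/X$ is then at most $-c\lambda^{-k-1}/(2\ell_0X)$, so

$$E[1/X(\tau);\,\mathcal E\cap\mathcal E']\le t^{-cB/4}.$$

On $\mathcal E\cap\mathcal E'$ we have $X\le\lambda$. For large $B$ this gives $\Pr(\mathcal E\cap\mathcal E')=o(1)$. Since $\Pr(\mathcal E')=\Pr(\mathcal E)+o(1)$, we conclude that $\Pr(\mathcal E)\le1/2+o(1)$. ∎

### C. Crowded clusters

Let $\lambda$ be a power of two with $\lambda_1\le\lambda<\lambda_0$. Put $n=\lceil\Lambda^4\rceil$ and $r=\lambda\Lambda^8$. A site with $\lambda\le\eta_x<2\lambda$ is *crowded* if, on each side and within distance $r$, at least $n$ sites have mass in $[\lambda/2,2\lambda)$.

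**Lemma 5.**

$$\int_0^t\Pr(0\text{ is crowded},\ \lambda\le\eta_0<2\lambda)\,ds\preceq\lambda^{k+1}.\tag{20}$$

*Proof.* From a crowded site, follow in each direction the first $n$ sites with more than $b$ particles. An irregular site is met in this way from at most $2n+1$ starting sites. By (10) and (13), meeting a site irregular at range $r$ contributes $\preceq\lambda^{k+1}$ to (20).

If no irregular site is met, all these masses lie in $[\lambda/2,4\lambda]$, since $n\theta=o(1)$. All the gaps have length at most $r$ and hold at most $b$ particles.

Start from a gap adjacent to the crowded site. Whenever a gap within $N$ positions is less than half as long as the current one, move to it. There are at most $2\Lambda$ moves, so we end at the central gap of an array within $n$ positions. It remains to bound the density of arrays.

Apply Lemma 4 to an array present at time $s$. Then apply Lemma 3, with $R$ the largest power of two not exceeding $\max(1,\ell_0/2)$. Put $\tau_*=B\Lambda r\lambda^{k+1}\le t$. With conditional probability at least $1/3$, either (17) fails or

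$$\int_s^{s+\tau_*}\sum_{y\in[x_{-N},x_N]}(j_y+d_y)\ge\lambda\Lambda^{-8}.$$

Each site lies in the span of at most $2N+2$ arrays. Summing over the ring, the density of arrays at time $s$ is

$$\preceq\lambda^{-1}\int_s^{s+\tau_*}E(j_0+d_0)+t^{-\infty}.$$

By (18), its integral over $s\le t$ is $\preceq\tau_*/\lambda\preceq\lambda^{k+1}$. ∎

Call an occupied site *sparse* if its mass is below $\lambda_0$ and it is not crowded. For every interval $I$ with $|I|\ge\lambda_0\Lambda^8$,

$$\sum_{x\in I}\eta_x\,\mathbf 1\{x\text{ is sparse}\}\le C\delta|I|.\tag{21}$$

Indeed, an interval of length $\lambda\Lambda^8$ contains at most $2n$ sparse sites with mass in $[\lambda,2\lambda)$. All such classes together have mass density $O(\Lambda^{-3})$. Each sparse small site begins an interval of length at most $\lambda_1^2$ in which the small sites have mass density below $\delta$. Covering from left to right with these intervals proves (21).

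The same argument proves (21) when the status of each $x$ is read after adding one particle at $x$.

## VI. The coarsening exponent

### A. Lower bound

Let $\lambda\le\lambda_0$. Equations (16), (20) and (21) give

$$\rho\int_0^t\Pr(M_s<\lambda)\,ds\le C\delta t+\Lambda^C\lambda^{k+2}+t^z.$$

Taking $\lambda=t^z\Lambda^{-C'}$ with $C'$ large proves (4). Equations (16) and (20) also give

$$W:=\int_0^tE\left[\eta_0\,g(\eta_0);\ 0\text{ is not sparse}\right]ds\preceq t\lambda_0^{-k}+\lambda_0^2\preceq t^{2z}.\tag{22}$$

### B. Upper bound

We show that particles cannot travel far without many encounters, and then bound the number of encounters.

Label the particles, and let a uniformly chosen one leave at each emission. Each particle follows its own simple random walk, of which only the timing depends on the others. The difference of two positions is also a time-changed simple random walk. The step sequences of these differences are independent for disjoint pairs.

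Fix $0<\kappa<1/64$ and a power of two $R_0\asymp t^z\Lambda^{C}$, with $C$ large and independent of $\kappa$. Let $J$ be a dyadic interval of length $R\ge R_0$, and consider the particles starting in its middle half. Cut that half into blocks of length $\gamma R$. We use three terms:

- A particle is *fast* if it makes at least $\kappa^2R^2$ jumps by time $t$.
- It is *confined* if it stays in $J$ during its first $\kappa^2R^2$ jumps.
- A pair starting in one block is *recurrent* if its difference leaves zero at least $\gamma R$ times in its first $\kappa^2R^2$ steps.

A particle fails to be confined with probability at most $16\kappa^2\le\kappa/4$. A pair fails to be recurrent with probability $O(\gamma/\kappa)$, which is at most $\kappa/8$ for a small fixed $\gamma$.

Call $J$ *typical* if each block starts within 10% of its mean mass, at most a fraction $\kappa/3$ of the particles are unconfined, and at most a fraction $\kappa/4$ of the pairs are not recurrent. By Chebyshev's inequality, this fails with probability $O(1/R)$. Call $J$ *active* if more than a fraction $\kappa$ of its particles are fast.

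A typical inactive interval holds more than $\rho R/4+1$ particles at all times up to $t$.

A typical active interval has at least $cR^2$ recurrent pairs with a member that is fast and confined. Each such pair makes at least $\gamma R$ jumps from a common site in $J$ by time $t$. A jump from $x$ is counted by at most $\eta_x-1$ pairs, so

$$\sum_{\text{jumps from }J\text{ up to }t}(\eta_x-1)\ge cR^3.\tag{23}$$

Given a configuration $\zeta$, call an interval $I$ *dense* if it holds at least $\rho|I|/4$ particles. If the ring is dense, halve it repeatedly, splitting an interval whenever it is longer than $R_0$ and both halves are dense. The final intervals are the *cells* of $\zeta$. Outside a negligible event, the ring is inactive and remains dense after removal of one particle.

Discard the dyadic intervals having an atypical half. Their expected total length is $O(L/R_0)$. Let $J'$ be maximal among the intervals having an active half, and suppose that it is not inside a discarded interval.

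Both halves of every larger dyadic interval containing $J'$ are typical and inactive. So, at all times and even after removal of one particle, every cell meeting $J'$ lies inside $J'$. By (23), $|J'|$ is at most a constant times the sum of $(\eta_x-1)/|I|^2$ over jumps from $J'$, where $I$ is the cell of $\eta-e_x$ containing $x$.

The maximal intervals are disjoint. The expected fraction of the ring covered by active intervals is therefore at most $C_\kappa\Xi+o(1)$, where

$$\Xi=\frac1L\int_0^tds\sum_\zeta\ \sum_{\text{cells }I}\frac1{|I|^2}\sum_{x\in I}\zeta_x\,q_x(\zeta).\tag{24}$$

Sites $x$ that are not sparse in $\zeta+e_x$ contribute at most $W/R_0^2$.

For the sparse sites, let $y$ be the leftmost site of $I$ with maximal $\zeta_y$. By (11), $q_x\le2q_y+2|I|D_I$. By (21), the cell then contributes at most

$$C\delta\left(q_y/|I|+D_I\right).$$

The terms $D_I$ sum to at most $C\delta\Lambda$, by (10).

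For the other term, write $q_y(\zeta)=g(\eta_y)p_s(\eta)$ with $\eta=\zeta+e_y$. The site $y$ is the unique maximum of $\eta$ in $I$, so $(I,\eta)$ determines $\zeta$. Since $I$ is dense, (21) leaves at least $\rho|I|/8$ particles on sites that are not sparse. Each of these sites has $g(\eta_x)\ge g(\eta_y)$. Hence

$$g(\eta_y)\le\frac C{|I|}\sum_{x\in I}\eta_x\,g(\eta_x)\,\mathbf 1\{x\text{ is not sparse}\}.$$

Summing over all dyadic intervals of length at least $R_0$ gives at most $CW/R_0^2$. Altogether, by (22) and $\alpha>1$,

$$\Xi\le CW/R_0^2+C\Lambda^{1-\alpha}\to0.$$

An interval of length $R_0$ is thus active with probability $o(1)$. By translation invariance, the mean fraction of particles making at least $R_0^2$ jumps by time $t$ is at most $\kappa+o(1)$. Since $\kappa$ is arbitrary, this fraction tends to zero.

By Kolmogorov's inequality, all but a vanishing fraction of the particles then end within distance $R_0\Lambda$ of their start. Outside a negligible event, at most $3\rho R_0\Lambda$ particles start within that distance of any given site. So at least half of the particles in a cluster of mass above $6\rho R_0\Lambda$ have traveled farther. This proves (3).

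### C. Convergence at all times

By (4), some $s\le t$ has $E\ln M_s\ge(z-o(1))\Lambda$. Equation (9) gives $E\ln M_t\ge E\ln M_s-C$, so the same bound holds at time $t$.

By (3) and $E(\ln M_t)^2\le C\Lambda^2$, the positive part of $\ln M_t/\Lambda-z$ tends to zero in mean. Together these two facts prove (5). ∎

## VII. Cluster size distributions

### A. Small clusters

A cluster can disappear only by passing through every smaller mass. Let $n_m(s)=\Pr(\eta_0(s)\ge m)$. Then

$$\dot n_m\ge-2g(m)P_s(m),\qquad n_m(s)=\rho\,E[1/M_s;\,M_s\ge m].$$

For $k>1$, Theorem 1 gives $n_m(s)\to0$ as $s\to\infty$, and $n_m(t)\ge t^{-z}\ln^{-C}t$ for large $t$. Integrating from $t$ to infinity proves (6).

If $P_t(m)=t^{-mkz+o(1)}$, then (6) requires $mkz\le1+z$, that is, $m\le1+3/k$.

For $k\le1$, suppose that this law held for every $m$. Then $M_t\to\infty$ in probability. Particles jump at rate at most 2, so the last paragraph of Sec. VI B applies with $R_0^2=4t$ and gives $M_t\le t^{1/2+o(1)}$ with probability tending to one. The argument above now yields $\int_t^\infty P_s(m)\,ds\ge t^{-1/2-o(1)}$. This contradicts the law once $mkz>3/2$, and proves Theorem 2. ∎

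### B. Neighboring large clusters

By (5), $M(t)=t^{z+o(1)}$, so Lemma 1 applies with $\lambda=M(t)$, $r=KM(t)$ and fixed $\theta$. Every site counted by $u_t$ is irregular. Thus

$$u_t\le C_{K,\theta}\,\frac{M^{k+1}}t\int_t^{2t}\mathcal D+t^{-\infty}.$$

Inserting (9) proves (7). ∎

## VIII. Conclusion

For $k>1$, the mass of the cluster holding a typical particle grows with exponent $1/(k+2)$. Entropy production limits the time spent among unequal clusters, and an alternating coupling limits the time spent among equal ones. The proposed small-cluster exponents cannot grow linearly with $m$, because dissolving clusters keep supplying every small mass.

Two questions remain open. The first is the exponent for $k\le1$. Our proof needs $k>1$ to keep the gaps nearly empty and to make the nucleation cost (15) subpolynomial.

The second is the exact logarithmic factor. Theorem 3 shows that the factor in (1) would require almost all neighboring clusters of typical size and spacing to have nearly equal masses. We expect random initial data not to produce such order, and hence expect the pure law $t^{1/(k+2)}$, but we have not proved this.
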